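\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short counterexample to the Milnor conjecture]{A Short Construction of the Six Dimensional Counterexample to the Milnor Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
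Bru\`e, Naber and Semola found a complete six-manifold with $\Ric\geq0$, fundamental group $\dQ/\dZ$ and universal cover $S^3\times\dR^3$, and they controlled its curvature decay and volume growth. We give a short, self-contained construction, which yields $\Ric>0$. The group is enlarged by adding superharmonic functions on $\dR^3$, and its action is untwisted by cutting off a flat connection over $S^3$. All the metrics live on one copy of $S^3\times\dR^3$, so the universal cover is known from the start. As in the original proof, almost quadratic curvature decay and almost cubic volume growth are obtained for different metrics.
\end{abstract}

\maketitle

\section{Introduction}

We prove the following form of the theorem of Bru\`e, Naber and Semola \cite[Theorem 1.1]{BNS6}.

\begin{theorem}\label{t:main}
Let $0<\tau<1$ and $\eta>0$. There is a smooth complete Riemannian manifold $(M^6,g,p)$ with $\Ric>0$ and $\pi_1(M)=\dQ/\dZ$, whose universal cover is diffeomorphic to $S^3\times\dR^3$, such that
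\begin{enumerate}
\item $|\Rm|(x)\leq C\,d(p,x)^{-2\tau}$ for all $x\in M$, where $C=C(\tau,\eta)$;
\item $\Vol(B_{r_j}(p))\geq r_j^{6-\eta}$ for a sequence $r_j\to\infty$;
\item $\Vol(B_{s_j}(p))\leq s_j^{1+5\tau+\eta}$ for a sequence $s_j\to\infty$;
\item $\Vol(B_1(x))>v>0$ for all $x\in M$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{BNS6} has $\Ric\geq 0$, the decay $d^{-(2-\eta)}$ in (1), and the exponent $3+\eta$ in (3). These rates are the cases $\tau=1-\eta/2$ (we may assume $\eta<2$) and $\tau=2/5$. Thus each of its assertions is recovered, and (2) and (4) hold in both cases. When $\eta>6/7$, one metric has all four of its properties: apply Theorem \ref{t:main} with $\tau=1-\eta/2$ and a much smaller second parameter.
\end{remark}

\begin{remark}\label{r:limitation}
For $\eta\leq 6/7$ we do \emph{not} obtain the rates $2-\eta$ and $3+\eta$ on the same metric. The wording of \cite[Theorem 1.1]{BNS6} suggests this, but the argument given there does not obtain it either. The two rates come from separate modifications of the example, in \cite[Propositions 4.1 and 4.4]{BNS6}. The second inserts long annuli of $(S^3_\lambda/\dZ_N)\times C(S^2_\rho)$, where subscripts denote radii, $\rho$ is close to $1$, and $\dZ_N$ acts by Hopf rotations. Suppose such an annulus fills the distances comparable to $r$ from $p$. There $|\Rm|\geq\lambda^{-2}$, so the decay $d^{-(2-\eta)}$ forces $\lambda\gtrsim r^{1-\eta/2}$. Unit balls have volume $\lesssim\lambda/N$, so (4) forces $\lambda/N\gtrsim1$. Hence
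\[
\Vol(B_r(p))\gtrsim \lambda^3r^3/N\gtrsim r^{5-\eta},
\]
which is incompatible with the bound $r^{3+\eta}$ for every $\eta<1$.
\end{remark}

Milnor \cite{Milnor} conjectured that $\Ric\geq0$ forces the fundamental group of a complete manifold to be finitely generated. This was disproved in dimension seven in \cite{BNS7}, and then in dimension six in \cite{BNS6}. Wu and Yan \cite{WuYan} have since given counterexamples with $\Ric>0$ in dimensions four and five, realizing $\dQ/\dZ$ in dimension five. They use Perelman's necks and the Ricci flow, and the universal covers that they identify are infinite connected sums.

We keep the scheme of \cite{BNS7,BNS6}, which alternates two operations on $S^3\times\dR^3$. One enlarges a cyclic group of isometries by arranging copies of the space around an axis. The other untwists the action at infinity so that the first can be repeated. We also use the explicit untwisting diffeomorphism found in those papers. No result from them is assumed, and our only outside inputs are standard curvature formulas, recalled in Section \ref{s:prelim}. There are three simplifications.

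First, a metric of the form
\begin{equation}\label{e:ansatz}
G[H]=H^{3/2}g_{\dR^3}+H^{-1/2}g_{S^3},\qquad H=H(x)>0,\quad x\in\dR^3,
\end{equation}
has $\Ric>0$ if $\Delta H<0$, subject to a side condition which a rescaling will guarantee. Copies of a space can therefore be glued by adding their potentials. This replaces the opening of cone angles and the gluing of cone points in \cite{BNS7,BNS6}. The idea is modelled on the multi-centre metrics of Majumdar--Papapetrou and Gibbons--Hawking type \cite{Majumdar,GibbonsHawking}; a variant of the latter is used for positive Ricci curvature in \cite{BNSnil}. General curvature formulas for metrics of the shape \eqref{e:ansatz} appear in \cite{DobarroUnal}.

Second, the twisting in \cite[Section 6]{BNS6} treats $S^3\times S^2$ as a circle bundle over a four-manifold and deforms it in four stages. We treat it as an $S^2$-bundle over $S^3$. The untwisting diffeomorphism is then a gauge transformation, and it suffices to interpolate linearly between two flat connections while the fibres are small. Shrinking fibres to gain positive Ricci curvature is a classical device \cite{Poor,Nash}, which also enters \cite{BNS7,BNS6}.

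Third, each of our gluing maps is a global diffeomorphism of $S^3\times\dR^3$. The action of $\dQ/\dZ$ is thus built on a fixed manifold by successive conjugations, in the spirit of Anosov and Katok \cite{AnosovKatok}. The Morse theory of \cite[Section 3]{BNS6} is no longer needed.

Remark \ref{r:limitation} leaves the following open.

\begin{question}
For small $\eta>0$, can a manifold with $\Ric\geq 0$ and the topology of Theorem \ref{t:main} satisfy \textup{(2)} and \textup{(4)} together with both of the rates $2-\eta$ in \textup{(1)} and $3+\eta$ in \textup{(3)}?
\end{question}

Section \ref{s:induction} states three propositions and runs the induction, and Section \ref{s:limit} deduces Theorem \ref{t:main}. After the preliminaries of Section \ref{s:prelim}, the propositions are proved in Sections \ref{s:potentials} and \ref{s:twisting}.

\section{Inductive Construction for Theorem \ref{t:main}}\label{s:induction}

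\subsection{Setup}

Given $\tau$ and $\eta$, fix $\sigma,\alpha,\epsilon$ with
\begin{equation}\label{e:parameters}
\begin{gathered}
\tau<\sigma<\alpha<1,\qquad 5\sigma<5\tau+\eta,\qquad 3+3\alpha>6-\eta,\qquad \alpha\geq\tfrac23,\\
0<\epsilon<\min\{\sigma,\,1-\alpha,\,\tfrac1{10}\}.
\end{gathered}
\end{equation}
Put $c=1/(1+3\alpha)\leq\frac13$ and $\beta=4\alpha c$. Then $0<\beta<1$ and $c=1-\frac34\beta$.

Let $X=S^3\times\dR^3$, with points $(q,x)$, and let $g_{S^n}$ be the unit round metric. For $z\in S^1\subset\dC$, let $R_z$ be the rotation of $\dR^3$ by $\arg z$ about a fixed axis. The \emph{$(1,m)$-action} of $S^1$ on $X$ is
\[
z\cdot(q,x)=(zq,R_z^m x),\qquad q\in S^3\subset\dC^2 .
\]
It is free for every integer $m$. We write $\dZ_N\subset S^1$ for the group of $N$-th roots of unity.

Our model at infinity is $G_N=G[N|x|^{-\beta}]$. In the coordinates $r=N^{3/4}|x|^c/c$ and $\xi=x/|x|\in S^2$, it reads
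\begin{equation}\label{e:model}
G_N=dr^2+(\mu r^\alpha)^2g_{S^3}+(cr)^2g_{S^2},\qquad \mu=\mu(N)>0 .
\end{equation}

\begin{definition}
A smooth metric $g$ on $X$ has \emph{type $(N,m)$} if $\Ric_g>0$, if $g=G_N$ outside a compact set, and if $\dZ_N$ acts isometrically through the $(1,m)$-action. We then write $Q(g)=(X,g)/\dZ_N$.
\end{definition}

Such a metric is complete. We denote a point of $X$ and its image in a quotient by the same letter. By \eqref{e:model}, balls of large radius $R$ about a fixed point $o\in Q(g)$ have volume comparable to $R^{3+3\alpha}$. Hence
\begin{equation}\label{e:bigballs}
\Vol(B_R(o))\geq R^{6-\eta}\quad\text{in $Q(g)$, for all large $R$.}
\end{equation}

Curvature and the volume of unit balls will be controlled together.

\begin{definition}
A point $y$ of a Riemannian six-manifold is \emph{$\ell$-regular} if it is the centre of a chart, with domain the Euclidean ball of radius $\ell$, in which
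\[
\tfrac14\delta\leq g\leq4\delta,\qquad \ell\,|\partial g|+\ell^2|\partial^2g|\leq1 .
\]
\end{definition}

The image of this chart lies in $B_{2\ell}(y)$. An $\ell$-regular point is $\ell'$-regular for all $\ell'<\ell$, and for a universal constant $C$ it satisfies
\begin{equation}\label{e:regular}
|\Rm|(y)\leq C\ell^{-2},\qquad \Vol(B_1(y))\geq C^{-1}\min\{1,\ell\}^6 .
\end{equation}

\subsection{The steps of the construction}

Each inductive step changes the metric only far away, at a location governed by one large parameter $L$.

\begin{definition}
Let $g$ have type $(N,m)$, let $o\in X$, and let $N$ divide $N'$. An \emph{extension of $(g,o)$ of type $(N',m')$} is a family of metrics $g_L$ of type $(N',m')$ and diffeomorphisms $F_L:X\to X$, defined for all large $L$, with the following properties.
\begin{enumerate}
\item[(E1)] $F_L$ carries the $(1,m)$-action of $\dZ_N$ to its $(1,m')$-action.
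\item[(E2)] If $K\subset X$ is compact, then for all large $L$ we have $F_L^*g_L=g$ on $K$, and $z\cdot F_L(K)$ is disjoint from $F_L(K)$ for every $z\in\dZ_{N'}\setminus\dZ_N$.
\item[(E3)] Every $y\in Q(g_L)$ is $C^{-1}\big(1+d(F_L(o),y)\big)^\sigma$-regular, with $C$ independent of $L$.
\end{enumerate}
\end{definition}

\begin{proposition}[Step 1: The initial metric]\label{p:start}
There is a metric $g$ of type $(2,0)$, with a point $o$ and a constant $0<\kappa\leq1$, such that every $y\in Q(g)$ is $\kappa(1+d(o,y))^\tau$-regular.
\end{proposition}

\begin{proposition}[Step 2: Enlarging the group]\label{p:enlarge}
If $g$ has type $(N,0)$, $o\in X$ and $k\geq2$, then $(g,o)$ has an extension of type $(kN,N)$.
\end{proposition}

\begin{proposition}[Step 3: Untwisting the action]\label{p:untwist}
If $g$ has type $(N,m)$ with $m>0$ even, and $o\in X$, then $(g,o)$ has an extension of type $(N,0)$ such that
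\begin{equation}\label{e:smallballs}
\Vol\big(B_{L/2}(F_L(o))\big)\leq CL^{1+5\sigma}\quad\text{in }Q(g_L),
\end{equation}
with $C$ independent of $L$.
\end{proposition}

\subsection{The induction}

Start from the metric $g_1$, the point $o$ and the constant $\kappa$ of Step 1. Apply Steps 2 and 3 alternately, with $k=3,4,5,\dots$, to get metrics $g_1,g_2,\dots$ of types
\[
(2!,0)\to(3!,2!)\to(3!,0)\to(4!,3!)\to(4!,0)\to\cdots .
\]
At each step we use $F_L$ to identify the new copy of $X$ with the previous one. All the metrics then live on the first copy, with the same base point $o$. By (E1), their finite cyclic groups $\Gamma_1\leq\Gamma_2\leq\cdots$ act freely on it, each action extending the previous one. Write $Q_j=(X,g_j)/\Gamma_j$.

We choose the parameters $L$, together with radii $r_j,s_j$ and compact sets $K_j$, so that:
\begin{enumerate}
\item[(I1)] Every $y\in Q_j$ is $\kappa(1+d(o,y))^\tau$-regular.
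\item[(I2)] In $Q_j$ we have $\Vol(B_{r_j}(o))\geq r_j^{6-\eta}$ with $r_j\geq j$. For odd $j\geq3$, we also have $\Vol(B_{s_j}(o))\leq s_j^{1+5\tau+\eta}$ with $j\leq s_j\leq r_j$.
\item[(I3)] $K_j\subset X$ is $\Gamma_j$-invariant. Its interior contains $K_{j-1}$, the set $\{|x|\leq j\}$, and the preimage of $\overline B_{r_j}(o)\subset Q_j$. Here $K_0=\emptyset$.
\item[(I4)] $g_{j+1}=g_j$ on $K_j$, and $zK_j\cap K_j=\emptyset$ for $z\in\Gamma_{j+1}\setminus\Gamma_j$.
\end{enumerate}

Suppose that $g_j$ has been chosen, along with $s_j$ if $j\geq3$ is odd. Choose $r_j$ by \eqref{e:bigballs}, and then any $K_j$ as in (I3). We claim that every sufficiently large $L$ in the next extension gives an admissible $g_{j+1}$.

Condition (I4) is (E2). In Step 3 we take $s_{j+1}=L/2$, which works by \eqref{e:smallballs} because $5\sigma<5\tau+\eta$. For (I1), let $C$ be the constant in (E3). Since $\sigma>\tau$, there is an $R$, independent of $L$, such that
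\[
C^{-1}(1+d)^\sigma\geq(1+d)^\tau\quad\text{for }d\geq R .
\]
Thus (I1) holds in $Q_{j+1}$ outside $B_R(o)$. For large $L$, (E2) identifies the balls $B_{3R+2}(o)$ of $Q_j$ and $Q_{j+1}$, preserving the metric and the distance from $o$. This ball contains the charts that (I1) provides at the points of $B_R(o)\subset Q_j$. So (I1) holds in $B_R(o)\subset Q_{j+1}$ as well, and the induction is complete.

\section{Topology and geometry of the counterexample}\label{s:limit}

We now deduce Theorem \ref{t:main} from (I1)--(I4).

\subsection{The universal cover}

The group $\Gamma=\bigcup_j\Gamma_j=\bigcup_n\dZ_{n!}\cong\dQ/\dZ$ acts freely on $X$. The sets $K_j$ exhaust $X$, so setting $g=g_j$ on $K_j$ defines a smooth $\Gamma$-invariant metric with $\Ric>0$.

Any $z\in\Gamma\setminus\Gamma_j$ lies in $\Gamma_{i+1}\setminus\Gamma_i$ for some $i\geq j$. Since $K_j\subset K_i$, (I4) gives $zK_j\cap K_j=\emptyset$. The action is therefore properly discontinuous. Hence $M=(X,g)/\Gamma$ is a manifold with $\pi_1(M)=\dQ/\dZ$ and universal cover $X=S^3\times\dR^3$.

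Let $p\in M$ be the image of $o$. The same disjointness shows that $K_j/\Gamma_j$ embeds in $M$. By (I3), the ball $\overline B_{r_j}(p)\subset M$ is then a copy of $\overline B_{r_j}(o)\subset Q_j$. These balls are compact, so $M$ is complete.

\subsection{Curvature decay and volume of balls}

Through this identification of balls, (I2) gives items (2) and (3). Given $x\in M$, take $j$ with $r_j>3d(p,x)+2$. Then (I1) shows that $x$ is $\kappa(1+d(p,x))^\tau$-regular in $M$, and \eqref{e:regular} gives items (1) and (4). This proves Theorem \ref{t:main}, given the three propositions. \qed

\section{Preliminaries on curvature}\label{s:prelim}

\subsection{Warped products}

By \cite[9.106]{Besse}, the Ricci tensor of $g_B+h^2g_{S^n}$ is
\begin{equation}\label{e:warped}
\Ric=\Ric_B-n\,\frac{\nabla_B^2h}{h}+\Big((n-1)\big(1-|\nabla h|_B^2\big)-h\Delta_Bh\Big)g_{S^n}.
\end{equation}

\begin{lemma}\label{l:ansatz}
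Let $H>0$ be smooth on an open subset of $\dR^3$. Then $G[H]$ has $\Ric>0$ wherever
\[
\Delta H<0\qquad\text{and}\qquad -H^{-2}\Delta\log H<8 .
\]
\end{lemma}

\begin{proof}
Write $H=e^{-4w}$, so that $g_B=e^{-6w}\delta$ and $h=e^w$. Operators without a subscript are Euclidean. The conformal change formulas \cite[1.159]{Besse} give
\begin{align*}
\Ric_B&=3\nabla^2w+9\,dw\otimes dw+\big(3\Delta w-9|dw|^2\big)\delta,\\
h^{-1}\nabla_B^2h&=\nabla^2w+7\,dw\otimes dw-3|dw|^2\delta .
\end{align*}
The Hessians cancel in \eqref{e:warped}, leaving
\[
\Ric=3\big((\Delta w)\,\delta-4\,dw\otimes dw\big)+\big(2-e^{8w}\Delta w\big)g_{S^3}.
\]
The two hypotheses say exactly that $\Delta w>4|dw|^2$ and $e^{8w}\Delta w<2$.
\end{proof}

In the next lemma and in Section \ref{s:twisting}, $t=\log r$ and a dot denotes $d/dt$.

\begin{lemma}\label{l:exponents}
Let $0<h,f\leq r/3$ be functions of $r$, and suppose that $a=\dot h/h$ and $b=\dot f/f$ satisfy
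\begin{equation}\label{e:exponents}
\epsilon\leq a\leq1-\epsilon,\qquad 0\leq b\leq1+\epsilon,\qquad |\dot a|,|\dot b|\leq\epsilon/20 .
\end{equation}
Then $dr^2+h^2g_{S^3}+f^2g_{S^2}$ has $\Ric\geq\frac\epsilon4\,(dt^2+g_{S^3}+g_{S^2})$.
\end{lemma}

\begin{proof}
Two applications of \eqref{e:warped} give
\begin{align*}
\Ric={}&\big[3(a-a^2-\dot a)+2(b-b^2-\dot b)\big]\,dt^2\\
&+\Big[2-\frac{h^2}{r^2}\big(\dot a+a(3a+2b-1)\big)\Big]g_{S^3}
+\Big[1-\frac{f^2}{r^2}\big(\dot b+b(3a+2b-1)\big)\Big]g_{S^2}.
\end{align*}
As $\epsilon<\frac1{10}$, the first bracket is at least $3\epsilon(1-\epsilon)-2\epsilon(1+\epsilon)-\frac\epsilon4\geq\frac\epsilon4$. As $3a+2b-1\leq4$, the other two are at least $1-\frac59$.
\end{proof}

\subsection{Connection metrics}

Let $A$ be an $\mathfrak{so}(3)$-valued one-form on $(B,g_B)$, and let $\Omega=dA+A\wedge A$ be the curvature of the connection $D=d+A$. For a constant $f>0$, equip $B\times S^2$ with the metric
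\[
g_B+f^2|d\xi+A\xi|^2,\qquad \xi\in S^2\subset\dR^3 .
\]
The projection to $B$ is a Riemannian submersion with totally geodesic fibres \cite[9.59]{Besse}, and its integrability tensor is $(Y,Z)\mapsto-\frac12\Omega(Y,Z)\xi$. Identify $Y\in TB$ with its horizontal lift, let $\nu\in T_\xi S^2$, and let $E_i$ be an orthonormal frame of $B$. With Euclidean inner products on the right, O'Neill's formulas \cite[9.36]{Besse} become
\begin{equation}\label{e:oneill}
\begin{aligned}
\Ric(Y,Y)&=\Ric_B(Y,Y)-\tfrac12f^2\textstyle\sum_i|\Omega(Y,E_i)\xi|^2,\\
|\Ric(Y,\nu)|&=\tfrac12f^2\,\big|\textstyle\sum_i\langle(D_{E_i}\Omega)(E_i,Y)\xi,\nu\rangle\big|,\\
\Ric(\nu,\nu)&=|\nu|^2+\tfrac14f^4\textstyle\sum_{i,j}\langle\Omega(E_i,E_j)\xi,\nu\rangle^2 .
\end{aligned}
\end{equation}

\subsection{A criterion for regularity}

\begin{lemma}\label{l:charts}
Suppose that, in coordinates $u^1,\dots,u^6$ centred at $y$ and ranging over a ball of radius $1/\Lambda$,
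\[
g=\sum\gamma_{ij}\,\ell_i\ell_j\,du^idu^j,\qquad \gamma\geq\Lambda^{-1}\delta,\qquad\|\gamma\|_{C^2}\leq\Lambda,
\]
with constant scale factors $\ell_i>0$. Then $y$ is $(\min_i\ell_i)/C(\Lambda)$-regular.
\end{lemma}

\begin{proof}
Let $\ell=\min_i\ell_i$. The coordinates $\ell_iu^i$ cover a ball of radius $\ell/\Lambda$. In them the coefficients of $g$ are the $\gamma_{ij}$, with first and second derivatives of size $\Lambda\ell^{-1}$ and $\Lambda\ell^{-2}$. Make $\gamma(0)$ the identity by a linear change of coordinates, and shrink the ball.
\end{proof}

We will apply this in quotients $X/\dZ_N$, always letting $q$ range over a ball of radius $1/N$ in the unit sphere $S^3$. Such a chart embeds in the quotient, because every nontrivial element of $\dZ_N$ moves $q$ by at least $2\pi/N$.

\section{Superharmonic potentials}\label{s:potentials}

This section proves Propositions \ref{p:start} and \ref{p:enlarge}. We use two identities. The first is
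\begin{equation}\label{e:laplacian}
\Delta|x|^{-\beta}=-\beta(1-\beta)|x|^{-\beta-2}<0 .
\end{equation}
The second concerns the rescaling $H_L(x)=L^{-\beta}H(x/L)$, which fixes $|x|^{-\beta}$ and preserves the sign of the Laplacian:
\begin{equation}\label{e:scaling}
\big(H_L^{-2}\Delta\log H_L\big)(x)=L^{2\beta-2}\big(H^{-2}\Delta\log H\big)(x/L).
\end{equation}
Note that $L^{2\beta-2}\to0$ as $L\to\infty$. Note also that $H^{-2}\Delta\log H$ tends to zero at infinity if $H$ is a multiple of $|x|^{-\beta}$ there.

Fix a smooth radial function $\zeta:\dR^3\to[0,1]$ which is $0$ on $B_2(0)$ and $1$ outside $B_3(0)$. In this section $\delta>0$ denotes a small number.

\subsection{Proof of Proposition \ref{p:start}}

The function $V=(1+|x|^2)^{-\beta/2}$ satisfies
\[
\Delta V=-\beta\big(3+(1-\beta)|x|^2\big)(1+|x|^2)^{-\beta/2-2}<0 .
\]
Near infinity, $V=|x|^{-\beta}+u_\infty$ with $|\nabla^nu_\infty|=O(|x|^{-\beta-1-n})$ for $n\leq2$. Replace $u_\infty$ by $(1-\zeta(\delta x))u_\infty$. On the transition region $2/\delta\leq|x|\leq3/\delta$, this term has Laplacian $O(\delta^{\beta+3})$, while \eqref{e:laplacian} is of order $\delta^{\beta+2}$. For small $\delta$, the modified $V$ is therefore positive, has $\Delta V<0$, and equals $|x|^{-\beta}$ near infinity.

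Put $H=2V$. Then $H^{-2}\Delta\log H$ is bounded. By \eqref{e:scaling} and Lemma \ref{l:ansatz}, the metric $g=G[H_L]$ has type $(2,0)$ for some large $L$.

Pick any $o$. On the end \eqref{e:model}, apply Lemma \ref{l:charts} to $\log r$ and local coordinates for $q$ and $\xi$. The scale factors are the values of $r$, $r^\alpha$ and $r$ at the given point, which is therefore $C^{-1}r^\alpha$-regular. Moreover $d(o,\cdot)\leq r+C$. The rest of $Q(g)$ is compact and $\tau<\alpha$, so a suitable $\kappa$ exists. \qed

\subsection{Proof of Proposition \ref{p:enlarge}}

\subsubsection{The potential}
Let $e_1,\dots,e_k$ be the orbit, under rotation by $2\pi/k$, of a unit vector perpendicular to the axis. By \eqref{e:laplacian}, the function
\[
V=\sum_{i=1}^k|x-e_i|^{-\beta}
\]
has $\Delta V<0$ away from its poles. We make it exactly homogeneous near each pole and near infinity.

Near $e_i$, write $V=|x-e_i|^{-\beta}+u_i$ with $u_i$ smooth, and replace $u_i$ by $\zeta((x-e_i)/\delta)\,u_i$. On $B_{3\delta}(e_i)$ this term has Laplacian $O(\delta^{-2})$, while the leading term has Laplacian at most $-\beta(1-\beta)(3\delta)^{-\beta-2}$. Near infinity, write $V=k|x|^{-\beta}+u_\infty$. The remainder obeys the same bounds as in the previous proof, and we cut it off in the same way.

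Fix $\delta$ small, and let $H$ be $N$ times the modified $V$. Then $H_L$ is positive, strictly superharmonic away from the points $Le_i$, and invariant under rotation by $2\pi/k$. Moreover
\begin{equation}\label{e:poles}
H_L=N|x-Le_i|^{-\beta}\ \text{ on }B_{2\delta L}(Le_i),\qquad H_L=kN|x|^{-\beta}\ \text{ near infinity}.
\end{equation}
Put $\varrho(x)=\min_i|x-Le_i|$. The function $H^{-2}\Delta\log H$ is bounded outside the balls $B_\delta(e_i)$. By \eqref{e:scaling} and Lemma \ref{l:ansatz}, $G[H_L]$ has $\Ric>0$ on $\{\varrho\geq\delta L\}$ for all large $L$.

\subsubsection{The gluing}
Choose $\varrho_0\geq1$ so that $g=G_N$ on $\{|x|\geq\varrho_0\}$ and $o\in\{|x|<\varrho_0\}$, and assume $\delta L>3\varrho_0$. Let
\[
F_L(q,x)=(q,x+Le_1),\qquad U=S^3\times B_{2\delta L}(Le_1).
\]
Under the $(1,N)$-action, the generator $e^{2\pi i/(kN)}$ of $\dZ_{kN}$ rotates $\dR^3$ by $2\pi/k$. So $G[H_L]$ is invariant, and $U$ has $k$ disjoint translates. The stabilizer of $U$ is $\dZ_N$. It acts trivially on $\dR^3$, so it commutes with $F_L$ and preserves $(F_L)_*g$.

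Define $g_L$ to be $(F_L)_*g$ on $U$, the images of this metric on the translates of $U$, and $G[H_L]$ on $\{\varrho\geq\varrho_0\}$. By \eqref{e:poles} these definitions agree on the overlaps. The result has type $(kN,N)$ and satisfies (E1). It satisfies (E2) because, for compact $K$, we have $F_L(K)\subset U$ when $L$ is large.

\subsubsection{The regularity estimate}
For $n=0,1,2$ we have
\[
H_L\geq C^{-1}\varrho^{-\beta},\qquad|\nabla^nH_L|\leq C\varrho^{-\beta-n}.
\]
Indeed, this holds for $L=1$ by \eqref{e:poles} and compactness, and then for every $L$, with the same $C$, by scaling.

Let $y=(q_0,x_0)$ have $\rho=\varrho(x_0)\geq2\varrho_0$. Apply Lemma \ref{l:charts} to the coordinates $(x-x_0)/\rho$, with scale factor $\rho^{1-3\beta/4}=\rho^c$, and to coordinates for $q$, with scale factor $\rho^{\beta/4}=\rho^{\alpha c}$. It shows that $y$ is $C^{-1}\rho^{\alpha c}$-regular in $Q(g_L)$.

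The segment from $x_0$ toward the nearest pole reaches $\{\varrho\leq\varrho_0\}$ within length $C\int_0^\rho u^{-3\beta/4}\,du$. In the quotient, $\{\varrho\leq\varrho_0\}$ is a single copy of a fixed connected compact domain of $Q(g)$, and it contains $F_L(o)$. Hence $1+d(F_L(o),y)\leq C\rho^c$. As $\sigma<\alpha$, this gives (E3) at $y$. The remaining points lie in a copy of a fixed compact subset of $Q(g)$, a fixed neighbourhood of which is unchanged, so (E3) holds there too. \qed

\section{Equivariant twisting}\label{s:twisting}

This section proves Proposition \ref{p:untwist}. We stop the growth of the $S^2$ factor until it is small compared with $S^3$, change the connection, and then let it catch up. At the same time we slow down the $S^3$ factor, to obtain \eqref{e:smallballs}.

\subsection{The gauge transformation}

We use the map of \cite[Section 6.7]{BNS6}, in quaternionic notation. View $S^3$ as the unit quaternions $q=q_1+q_2\mathbf j$ with $q_1,q_2\in\dC$, and $\dR^3$ as the imaginary quaternions, so that $R_z^2x=zx\bar z$. Write $m=2n$ and set
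\[
u(q)=\frac{q_1^n+q_2^n\mathbf j}{|q_1^n+q_2^n\mathbf j|},\qquad
\Psi(q)x=\overline{u(q)}\,x\,u(q),\qquad \Phi(q,x)=(q,\Psi(q)x).
\]
The map $\Psi:S^3\to SO(3)$ is smooth. Since $u(zq)=z^nu(q)$, we have $\Psi(zq)=\Psi(q)R_z^{-m}$. Thus $\Phi$ is a diffeomorphism of $X$ carrying the $(1,m)$-action to the $(1,0)$-action.

Let $\omega=\Psi^{-1}d\Psi$. For functions $h,f,\chi$ of $r$, consider the metric
\begin{equation}\label{e:neck}
\hat g=dr^2+h^2g_{S^3}+f^2|d\xi+\chi\omega\xi|^2 .
\end{equation}
Under $q\mapsto zq$, the form $\omega$ pulls back to $R_z^m\omega R_z^{-m}$. Hence $\hat g$ is invariant under the $(1,m)$-action. Where $\chi=0$, it is the doubly warped product of Lemma \ref{l:exponents}. Where $\chi=1$, it is the pullback of that product by $\Phi$, because $|d(\Psi\xi)|=|d\xi+\omega\xi|$.

\subsection{The warping functions}

Fix $r_*\geq1$ so that $g=G_N$ on $\{r\geq r_*\}$, that $o\in\{r<r_*\}$, and that $\mu r_*^\alpha\leq r_*/3$. Let $0<\lambda\leq1$ be a constant, to be chosen below independently of $L$. Define
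\begin{align*}
h_0&=\min\Big\{\mu r^\alpha,\ L^\sigma\max\big\{(r/L)^\epsilon,(r/L)^{1-\epsilon}\big\}\Big\},\\
f_0&=\min\Big\{cr,\ \lambda L^\sigma\max\big\{1,(r/L)^{1+\epsilon}\big\}\Big\}.
\end{align*}
As functions of $t$, $\log h_0$ and $\log f_0$ are piecewise affine, with slopes in $\{\epsilon,\alpha,1-\epsilon\}$ and $\{0,1,1+\epsilon\}$ respectively.

Fix an even smooth function $\varphi\geq0$ with $\int\varphi=1$ and $\int|\varphi'|\leq\epsilon/40$, supported in some interval $[-W,W]$. Define $\log h$ and $\log f$ by convolving $\log h_0$ and $\log f_0$ with $\varphi$ in the variable $t$. Then \eqref{e:exponents} holds. The convolution preserves inequalities and affine functions, and it changes $\log h_0$ and $\log f_0$ by at most $2W$. So for large $L$ we have the following, with $C$ independent of $L$.
\begin{enumerate}
\item[(a)] $h=\mu r^\alpha$ and $f=cr$ outside a compact interval whose left endpoint tends to infinity with $L$. This uses $\epsilon<\sigma<\alpha<1-\epsilon$.
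\item[(b)] $C^{-1}r^\sigma\leq h,f\leq r/3$ for $r\geq r_*$. For the lower bound, note that both maxima above are at least $(r/L)^\sigma$.
\item[(c)] $h,f\leq CL^\sigma$ for $r\leq L$.
\item[(d)] On the interval $I=\{-W-1\leq t-\log L\leq-W\}$, the function $f$ is constant and $f/h\leq\lambda e^{W+1}$. Indeed, since $\sigma<\alpha<1$, we have $f_0=\lambda L^\sigma$ and $h_0=L^\sigma(r/L)^\epsilon$ for all $t$ within $W$ of $I$.
\end{enumerate}

Let $\chi$ be a fixed smooth function of $t-\log L$ which increases from $0$ to $1$, with derivative supported in the interior of $I$. Define $\hat g$ by \eqref{e:neck} on $\{r\geq r_*\}$, and let $\hat g=g$ elsewhere. By (a), $\hat g$ is smooth, equals $g$ on any given compact set once $L$ is large, and equals $\Phi^*G_N$ near infinity. Set
\[
F_L=\Phi,\qquad g_L=\Phi_*\hat g .
\]
Then $g_L$ equals $G_N$ near infinity and is invariant under the $(1,0)$-action of $\dZ_N$. Conditions (E1) and (E2) hold. It remains to check $\Ric>0$, (E3) and \eqref{e:smallballs}, which we do for the isometric metric $\hat g$.

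\subsection{The Ricci curvature}

Away from $I$, positivity follows from $\Ric_g>0$ and Lemma \ref{l:exponents}. Over $I$, the function $f$ is constant, so $\hat g$ is a connection metric with
\[
B=I\times S^3,\qquad g_B=r^2dt^2+h^2g_{S^3},\qquad A=\chi\omega .
\]
Lemma \ref{l:exponents}, applied to the product $g_B+f^2g_{S^2}$, gives
\begin{equation}\label{e:mainterm}
\Ric_B+g_{S^2}\geq\tfrac\epsilon4\,(dt^2+g_{S^3}+g_{S^2}).
\end{equation}

To bound the other terms of \eqref{e:oneill}, let $Y_0=\partial_t$, and let $Y_1,Y_2,Y_3$ be a left-invariant orthonormal frame of the unit sphere $S^3$. For $i,j\geq1$, the Levi-Civita connection of $g_B$ is
\[
\nabla_{Y_0}Y_0=Y_0,\qquad\nabla_{Y_0}Y_i=\nabla_{Y_i}Y_0=aY_i,\qquad
\nabla_{Y_i}Y_j=\tfrac12[Y_i,Y_j]-a\frac{h^2}{r^2}\delta_{ij}Y_0 .
\]
These coefficients are universally bounded. Up to a translation in $t$, the form $A$ does not depend on $L$ or $\lambda$. So the components of $\Omega$ and $D\Omega$ in this frame are bounded independently of $L$ and $\lambda$.

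Use the orthonormal frame $E_0=Y_0/r$, $E_i=Y_i/h$ in \eqref{e:oneill}. Since $h\leq r$, each occurrence of a frame vector contributes a factor at most $1/h$. The terms containing $\Omega$ in the first two lines are therefore $O(f^2/h^2)$ with respect to $dt^2+g_{S^3}+g_{S^2}$. The one in the third line is nonnegative. In the horizontal and vertical splitting, \eqref{e:mainterm} and (d) now give
\[
\Ric_{\hat g}\geq\Big(\frac\epsilon4-C_0\lambda^2e^{2W+2}\Big)(dt^2+g_{S^3}+g_{S^2}),
\]
with $C_0$ independent of $L$ and $\lambda$. We fix $\lambda$ small enough to make this positive. Then $g_L$ has type $(N,0)$.

\subsection{Regularity and volume}

On $\{r\geq r_*\}$, the function $r$ has unit gradient $\partial_r$, and the metric on $\{r\leq r_*\}$ does not depend on $L$. So $|d(o,\cdot)-r|\leq C$ in the quotient, and $B_{L/2}(o)\subset\{r\leq L\}$ for large $L$. The volume form of \eqref{e:neck} is $h^3f^2\,dr\,d\mathrm{vol}_{S^3}\,d\mathrm{vol}_{S^2}$. Hence (c) gives \eqref{e:smallballs}.

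For (E3), consider a point with $r\geq3r_*$. Apply Lemma \ref{l:charts} to $t$ and local coordinates for $q$ and $\xi$, with the values of $r$, $h$ and $f$ at the point as scale factors. By \eqref{e:exponents}, the doubly warped product satisfies its hypotheses uniformly. This covers the points with $t$ at distance at least $1$ from $I$, after applying $\Phi$ where $\chi=1$.

Within distance $1$ of $I$, we have $f/h\leq C$. There the term $\chi\omega\xi$ changes the rescaled coframe by a unipotent triangular matrix bounded in $C^2$, so the hypotheses still hold uniformly. In both cases (b) shows that the point is $C^{-1}r^\sigma$-regular. Finally, for large $L$ the metric near the compact set $\{r\leq3r_*\}$ is independent of $L$. This proves (E3) and Proposition \ref{p:untwist}, and completes the proof of Theorem \ref{t:main}. \qed

\end{document}
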